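# The quantum theory of time with a finite clock: an exact calculus and its price

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kuypers (2022) formulated the Page–Wootters construction in the Heisenberg picture, where systems obey an equation of motion in a clock's q-number time. His clock is isolated, has infinitely many distinguishable states, and has no ground state. I show that none of these idealisations is needed. A clock with $d$ equally spaced levels, interacting with a finite system, supports an exact q-number equation of motion, with unitary evolution at every real clock time, if and only if the system's descriptors are trigonometric polynomials of degree less than $d$. These exact histories approximate all others, including those of infinite systems. For histories of period $T$ whose Hamiltonian is bounded by $E$, and with a three-level ancilla allowed, the smallest worst-case error in expectation values is asymptotically $ET/2d$, whatever the size of the system. No finite clock of the same bandwidth does better, under any interaction. For finite systems I also obtain the optimal rate of convergence without an ancilla, for every Hölder class of histories.

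## 1 Introduction

If time is what a clock reads, then a theory of time should work with clocks that could exist. In the construction of Page & Wootters (1983), the universe is stationary and its subsystems change only relative to a quantum clock. Kuypers (2022) carried that construction over to the Heisenberg picture. He expressed a finite system's descriptors[1] as functions of the clock's time observable $\hat t$ and obtained the equation of motion

$$\frac{d\hat A(\hat t)}{d\hat t}=i[\hat H,\hat A(\hat t)],\tag{1.1}$$

in which no c-number time appears. But his clock is ideal: $\hat t$ is canonically conjugate to its Hamiltonian. As he pointed out, such a clock could store infinitely much information. He left the Heisenberg construction with finite clocks as an open problem, and anticipated that (1.1) would then give way to difference equations that approximate it.

Later work in his picture has retained the ideal clock. Rijavec (2023) included mixed states and certain interactions. Kuypers & Rijavec (2024) showed that the clock can be measured without loss of unitarity, and again left finite clocks open.

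In related formulations, non-ideal clocks are well understood when they are isolated (Loveridge & Miyadera 2019, Höhn *et al.* 2021, Chataignier *et al.* 2024). Interactions, however, can make the relative dynamics non-local in time and non-unitary (Smith & Ahmadi 2019, Hausmann *et al.* 2025); Rijavec (2025) gives conditions under which unitarity survives. Three kinds of remedy are known. One can require the correct evolution only at discrete times (Hausmann *et al.* 2025, Churilov 2026, Cepollaro *et al.* 2026). One can accept small departures from unitarity, as with the quasi-ideal clock of Woods *et al.* (2019). Or one can redefine the relative states by inserting a gauge-fixing measure (Chataignier & Smith 2026).

In this paper, I keep continuous time, exact unitarity and the ordinary relative states, and make the clock finite nonetheless. In §4, I determine all the histories for which this is possible and show that they obey (1.1) exactly. In §5, I find how closely they approach an arbitrary history, with the sharp constant. The last part of §5 also improves the best rate known to me for approximating $SU(n)$ loops by polynomial loops (Oswald & Shingel 2010) to the optimal one.

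[1] Descriptors are the q-numbers, or operators, that represent a system in the Heisenberg picture. I set $\hbar=1$ throughout.

## 2 Finite clocks in the Schrödinger picture

I use the finite clock of Salecker & Wigner (1958) and Peres (1980). This clock $\mathfrak C$ has an orthonormal basis of $d$ levels, with Hamiltonian

$$\hat h|m\rangle=m\omega|m\rangle\qquad(m=0,\dots,d-1).\tag{2.1}$$

Its period is $T=2\pi/\omega$, and I call $\Omega\stackrel{\text{def}}{=}d\omega$ its *bandwidth*. For each real $t$ there is a clock state

$$|t\rangle\stackrel{\text{def}}{=}\frac1{\sqrt d}\sum_{m=0}^{d-1}e^{-im\omega t}|m\rangle .\tag{2.2}$$

The clock states at the *ticks* $t_k=kT/d$ form an orthonormal basis, and the time observable is $\hat t\stackrel{\text{def}}{=}\sum_{k=0}^{d-1}t_k|t_k\rangle\langle t_k|$. The states $|s+t_k\rangle$ form an orthonormal basis for every offset $s$, so the placing of the ticks is a convention. I shall therefore require the correct dynamics at all real $t$.

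Let $\mathfrak R$ denote the rest of the universe. A *history* of $\mathfrak R$ is a strongly continuous family of unitaries with $U(t+T)=e^{i\phi}U(t)$ for some constant $\phi$.[2] Each bounded operator $\hat A$ of $\mathfrak R$ gives a descriptor

$$\hat A(t)\stackrel{\text{def}}{=}U(t)^\dagger\hat A\,U(t).$$

Families that differ by a c-number phase have the same descriptors and count as the same history. When $U$ is differentiable, its Hamiltonians in the Schrödinger and Heisenberg pictures are $\hat H_S(t)=i\dot UU^\dagger$ and $\hat H(t)=iU^\dagger\dot U$, and

$$\frac{d\hat A(t)}{dt}=i[\hat H(t),\hat A(t)].\tag{2.3}$$

A *model* consists of a self-adjoint Hamiltonian for the universe, with any interaction whatever, and a linear isometry $|\psi\rangle\mapsto|\Psi_S\rangle$ from the states of $\mathfrak R$ into one of its eigenspaces. By (2.2), the state relative to clock time $t$ has the form

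$$|\psi(t)\rangle\stackrel{\text{def}}{=}\sqrt d\,\langle t|\Psi_S\rangle=L(t)|\psi\rangle,\qquad L(t)=\sum_{m=0}^{d-1}L_me^{im\omega t},\tag{2.4}$$

where the inner product is taken over the clock alone. The model *realises* a history if

$$L(t)^\dagger\hat A\,L(t)=\hat A(t)\qquad(\text{for all }\hat A\text{ and all real }t).\tag{2.5}$$

The case $\hat A=\hat 1$ expresses conservation of probability.

[2] Periodicity does not restrict what can happen during a finite interval. An evolution on $[0,T/2]$ can be closed up by setting $U(T-t)=U(t)$, which preserves any bound on its Hamiltonian.

## 3 Q-number calculus on a finite clock

By a *polynomial of degree $N$* I mean a sum $\sum_{j=0}^NF_je^{ij\omega t}$ with bounded operator coefficients, any of which may vanish. In a *trigonometric polynomial of degree $N$*, the index runs from $-N$ to $N$.

### 3.1 Q-number functions and derivatives

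If $F(t)$ takes values in the operators of $\mathfrak R$, define

$$F(\hat t)\stackrel{\text{def}}{=}\sum_kF(t_k)\otimes|t_k\rangle\langle t_k|,\qquad\frac{dF(\hat t)}{d\hat t}\stackrel{\text{def}}{=}\dot F(\hat t).\tag{3.1}$$

These are Kuypers' definitions with sums in place of integrals.[3] The map $F\mapsto F(\hat t)$ preserves sums, products and adjoints. Hence the q-numbers $\hat A(\hat t)$ obey the algebra of $\mathfrak R$ exactly; for a qubit, that is the Pauli algebra.

For an ideal clock, the derivative equals $i[\hat h,F(\hat t)]$. For a finite clock, the diagonal blocks $\langle t_k|[\hat h,F(\hat t)]|t_k\rangle$ all vanish, so

$$\Big\|\frac{dF(\hat t)}{d\hat t}-i[\hat h,F(\hat t)]\Big\|\ \ge\ \max_k\|\dot F(t_k)\|=\Big\|\frac{dF(\hat t)}{d\hat t}\Big\|.\tag{3.2}$$

Thus, on the full Hilbert space, the identity is not even approximately true, however large $d$ is.

For trigonometric polynomials, the failure is confined to the ends of the energy spectrum. From (2.2), $e^{ij\omega\hat t}|m\rangle=|m+j\bmod d\rangle$, and therefore

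$$[\hat h,e^{ij\omega\hat t}]\,|m\rangle=j\omega\,e^{ij\omega\hat t}|m\rangle\qquad(\text{whenever }0\le m+j\le d-1).\tag{3.3}$$

So the derivative and the commutator agree exactly on every level that $F(\hat t)$ does not carry past either end. The construction below uses only such levels.

[3] The derivative depends on the function $F$, and not just on its values at the ticks. For descriptors, (2.5) makes the whole function physically meaningful.

### 3.2 Polynomial isometries

I need two known facts about polynomials. The first is the operator Fejér–Riesz theorem (Rosenblum 1968): *if $G(t)$ is a trigonometric polynomial of degree $N$ and $G(t)\ge0$ for all $t$, then $G=Q^\dagger Q$ for a polynomial $Q$ of degree $N$ acting on the same Hilbert space.*

The second is familiar from filter banks and quantum signal processing (Vaidyanathan 1993, Haah 2019): *if $L(t)$ is a polynomial of degree $N$ whose values are isometries, then there are projectors $P_j$ on its target space such that*

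$$L(t)=e^{i\omega tP_1}\cdots e^{i\omega tP_N}L(0).\tag{3.4}$$

To see this for $N\ge1$, note that the highest coefficient of $L^\dagger L=1$ gives $L_0^\dagger L_N=0$. Let $P_1$ project onto the closure of the range of $L_N$. Then $P_1L_0=0$ and $(1-P_1)L_N=0$. Consequently

$$e^{-i\omega tP_1}L=(1-P_1)L+e^{-i\omega t}P_1L$$

is an isometric polynomial of degree $N-1$, and (3.4) follows by induction.

## 4 Finite clocks in the Heisenberg picture

Consider a history of the form

$$U(t)=e^{i\omega tP_1}\cdots e^{i\omega tP_N}U(0)=\sum_{j=0}^NU_je^{ij\omega t}\qquad(N\le d-1),\tag{4.1}$$

where the projectors need not commute and $\mathfrak R$ may be infinite. Give the universe the bounded Hamiltonian[4]

$$\hat{\mathcal H}_S=\hat h+\hat H_S(\hat t).\tag{4.2}$$

As Rijavec (2023) does for the ideal clock, I pass to the Heisenberg picture with the unitary $V\stackrel{\text{def}}{=}U(\hat t)$. It leaves $\hat t$ unchanged and gives

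$$V^\dagger\hat AV=\hat A(\hat t),\qquad\hat{\mathcal H}\stackrel{\text{def}}{=}V^\dagger\hat{\mathcal H}_SV=V^\dagger\hat hV+\hat H(\hat t).$$

The clock's Hamiltonian $V^\dagger\hat hV$ commutes with every $\hat A(\hat t)$. Together with (2.3), this yields the operator identities

$$\frac{d\hat A(\hat t)}{d\hat t}=i[\hat H(\hat t),\hat A(\hat t)]=i[\hat{\mathcal H},\hat A(\hat t)].\tag{4.3}$$

These identities would hold for any differentiable history. To be a Page–Wootters construction, the universe must also have a stationary state in which they describe what happens. That is where the form (4.1) matters.

[4] This is a discretised Floquet operator (Sambe 1973). The point of what follows is that, for (4.1), the discretisation introduces no error in the relevant eigenstates.

### 4.1 Doing without c-number time

On the levels $0\le m\le d-1-N$, equation (3.3) applies to every term of $V$. It gives

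$$[\hat h,V]=-i\dot U(\hat t)=-\hat H_S(\hat t)V$$

on those levels. Hence $\hat{\mathcal H}_SV=V\hat h$ there, which is to say that

$$\hat{\mathcal H}=\hat h\qquad(\text{on the levels }0\le m\le d-1-N).\tag{4.4}$$

In particular, for every $|\psi\rangle$, the normalised Heisenberg state $|\Psi\rangle\stackrel{\text{def}}{=}|\psi\rangle|m=0\rangle$ satisfies $\hat{\mathcal H}|\Psi\rangle=0$.

The corresponding Schrödinger state is $V|\Psi\rangle=\sum_jU_j|\psi\rangle|j\rangle$. By (2.4), its relative states are $U(t)|\psi\rangle$ for every real $t$. In the Heisenberg picture, the projector for clock time $t$ is $\hat\Pi_t\stackrel{\text{def}}{=}V^\dagger|t\rangle\langle t|V$. It commutes with the descriptors of $\mathfrak R$, and

$$\langle\hat\Pi_t\rangle=\frac1d,\qquad\frac{\langle\hat A(\hat t)\hat\Pi_t\rangle}{\langle\hat\Pi_t\rangle}=\langle\psi|\hat A(t)|\psi\rangle\qquad(\text{for all real }t).\tag{4.5}$$

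So no expectation value depends on c-number time. The rate of change of a descriptor of $\mathfrak R$ in c-number time, namely $i[\hat{\mathcal H},\hat A(\hat t)]$, equals its q-number derivative. And the equation of motion is a differential equation whose predictions hold between the ticks as well as at them.

With a somewhat larger clock, Kuypers' expression for the derivative in terms of $\hat h$ returns too. If $d\ge3N+1$, then $|\psi\rangle|m=N\rangle$ is also stationary and also satisfies (4.5). By (3.3) and (4.4), on that state

$$\frac{dF(\hat t)}{d\hat t}=i[\hat h,F(\hat t)]=i[\hat{\mathcal H},F(\hat t)]$$

for every trigonometric polynomial $F$ of degree $N$, including functions of the clock alone. Because of (3.2), some restriction to a subspace is unavoidable.

As an example, take a qubit with $P_1=\frac12(1-\hat\sigma_z)$ and $P_2=\frac12(1-\hat\sigma_x)$. Then

$$\hat{\mathcal H}_S=\hat h+\tfrac\omega2\big(\hat\sigma_z+\hat\sigma_x\cos\omega\hat t+\hat\sigma_y\sin\omega\hat t\big)-\omega\hat 1 .$$

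This is a qubit in a rotating field supplied by the clock, and a clock with three levels describes it exactly.

### 4.2 Which histories are exact?

Could another interaction realise a history that is not of the form (4.1)? Suppose (2.5) holds. Then $L(t)|\psi\rangle$ and $U(t)|\psi\rangle$ give the same expectation values, so they agree up to a phase. By linearity, the phase does not depend on $|\psi\rangle$. Thus $U(t)$ is, up to a phase, a unitary polynomial of degree $d-1$, and (3.4) puts it in the form (4.1).

For a finite system, the condition can be stated in terms of descriptors alone. Clearly (4.1) makes every $\hat A(t)$ a trigonometric polynomial of degree $d-1$. Conversely, suppose that they all are. Let $u(t)$ be the row vector listing the entries of $U(t)$. The entries of $u^\dagger u$ are matrix elements of descriptors. So, by the Fejér–Riesz theorem, $u^\dagger u=Q^\dagger Q$, where $Q$ is a matrix polynomial of degree $d-1$ in $z=e^{i\omega t}$.

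This $Q$ has rank one on the unit circle, so its $2\times2$ minors vanish identically. Let $v(z)$ be a non-zero row of $Q$ divided by the greatest common divisor of its entries. Every row of $Q$ is then a polynomial multiple of $v$. Hence $Q=wv$ for a polynomial column $w$, with $\deg w+\deg v\le d-1$. The scalar Fejér–Riesz theorem gives a polynomial $c$ with $|c|^2=w^\dagger w$ on the circle and $\deg c\le\deg w$. Then $(cv)^\dagger(cv)=u^\dagger u$, so $u$ equals the polynomial $cv$ up to a phase, and (3.4) applies again.

This establishes the first main result.

**Result 1.** *A history is realised by some model with the $d$-level clock if and only if, up to a phase, it has the form (4.1). For a finite system, this is so if and only if all its descriptors are trigonometric polynomials of degree $d-1$. Every such history is realised by the Hamiltonian (4.2), and satisfies (4.3)–(4.5).*

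I call these histories *exact*. Kuypers restricted his descriptors to trigonometric polynomials in order to avoid difficulties with unbounded operators. By Result 1, these are precisely the descriptors for which the ideal clock can be replaced by a clock of the form (2.1). The chart below compares the two constructions.

| | **Ideal clock** | **Finite clock** |
|---|---|---|
| Spectrum of $\hat h$ | $\mathbb R$ | $\{0,\omega,\dots,(d-1)\omega\}$ |
| Heisenberg state | not normalisable | normalised |
| $\hat{\mathcal H}=\hat h$ | everywhere | on $d-N$ levels |
| Algebra of descriptors | exact | exact |
| Equation of motion (1.1) | exact | exact |
| Relative states | correct at all real $t$ | correct at all real $t$ |

Combining (3.4) with Result 1 gives a principle that I shall use repeatedly:

> $(\ast)$ *Any isometric polynomial $L(t)$ of degree $d-1$ gives the relative states of a model. In that model, the system on the target space of $L$ follows an exact history from the initial state $L(0)|\psi\rangle$.*

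### 4.3 Reading the clock

A finite clock can be measured without loss of unitarity. Let $S$ be any set of ticks, and put

$$p(t)=\sum_{t_k\in S}|\langle t|t_k\rangle|^2 .$$

This is a trigonometric polynomial of degree $d-1$ with values in $[0,1]$. Factorise $1-p=|a|^2$ and $p=|b|^2$, and apply $(\ast)$ to the unit vector with components $a(t)$ and $b(t)$. The result is a qubit that evolves unitarily at all clock times. It is certainly in its second basis state at the ticks in $S$, and certainly in its first at the other ticks. Taking $S$ to be the ticks after a given one provides a finite-clock counterpart of the timer of Kuypers & Rijavec (2024).

## 5 The price of finiteness

How well can exact histories imitate an arbitrary one? Until §5.4, I allow the universe to contain an ancilla as well, so that the relative states (2.4) belong to $\mathfrak R$ and the ancilla jointly. The *error* of a model is

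$$\varepsilon\stackrel{\text{def}}{=}\sup\left|\frac{\langle\psi(t)|\hat A|\psi(t)\rangle}{\langle\psi(t)|\psi(t)\rangle}-\langle\psi|\hat A(t)|\psi\rangle\right|.\tag{5.1}$$

The supremum is over unit vectors $|\psi\rangle$, observables $\hat A$ of $\mathfrak R$ with $\|\hat A\|\le1$, and real $t$ with $|\psi(t)\rangle\ne0$.

I write $\tilde f(\xi)=\int f(s)e^{-i\xi s}ds$. Convolution with $f$ multiplies a Fourier component $e^{i\xi t}$ by $\tilde f(\xi)$. The frequencies of a history lie in $\phi/T+\omega\mathbb Z$, and an open interval of length $\Omega$ contains at most $d$ of them. So if all frequencies outside such an interval are filtered out, what remains is a phase factor $e^{-i\nu t}$ times a polynomial of degree $d-1$.

### 5.1 Arbitrary systems

Take the kernel of Bohman (1960),

$$\eta(s)=\frac{4\pi\cos^2(s/2)}{(\pi^2-s^2)^2}=\frac1{2\pi}\left|\int_{-1/2}^{1/2}\sqrt2\cos(\pi\xi)\,e^{i\xi s}d\xi\right|^2 .$$

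The second expression shows that $\tilde\eta(\xi)=0$ for $|\xi|\ge1$. By Parseval's identity, it also gives $\int\eta\,ds=1$ and $\int s^2\eta\,ds=\pi^2$. Therefore

$$K(t)=\int\eta(s)\,U(t-2s/\Omega)\,ds$$

has norm at most one, and $e^{i\nu t}K(t)$ is a polynomial of degree $d-1$ for some $\nu$.

Factorise $1-K^\dagger K=Q^\dagger Q$. With one ancilla qubit, $L=e^{i\nu t}K\otimes|0\rangle+Q\otimes|1\rangle$ is an isometric polynomial, to which $(\ast)$ applies. For a unit vector $\psi$,

$$\begin{aligned}\big\|e^{-i\nu t}L(t)\psi-U(t)\psi\otimes|0\rangle\big\|^2&=2-2\,\mathrm{Re}\,\langle U(t)\psi|K(t)\psi\rangle\\&=\int\eta(s)\,\big\|U(t)\psi-U(t-2s/\Omega)\psi\big\|^2ds .\end{aligned}\tag{5.2}$$

By dominated convergence, this tends to zero uniformly in $t$ as $d\to\infty$ at fixed $T$. So every history of every system, even one with an unbounded Hamiltonian, is a limit of exact histories in this sense. If the state $U(t)\psi$ moves at speed at most $E_\psi$, the distance in (5.2) is at most $2\pi E_\psi/\Omega=E_\psi T/d$.

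In particular, if $\|\hat H_S(t)\|\le E$, then $\varepsilon\le2ET/d$. The next two subsections find the best constant.

### 5.2 What no clock can do

Here the clock may be any finite system whose energies differ from one another by less than $\Omega$, with clock states $|t\rangle=e^{-i\hat ht}|t=0\rangle$. The ancilla and the state of the universe are arbitrary, provided $|\psi(t)\rangle$ does not vanish identically.

Let $\mathfrak R$ be a qubit with $U(t)=e^{-i\theta(t)\hat\sigma_y/2}$. Suppose $\theta$ is continuous, has period $2\pi/\Omega$, and satisfies $\theta(k\pi/\Omega)=(-1)^k\theta_0$ with $0<\theta_0\le\pi/2$. If $|\psi\rangle$ is the $+1$ eigenstate of $\hat\sigma_z$, then $\langle\psi|\hat\sigma_x(t)|\psi\rangle=\sin\theta(t)$. I claim that

$$\varepsilon\ge\sin\theta_0 .\tag{5.3}$$

Suppose not. The function $f(t)=\langle\psi(t)|\hat\sigma_x|\psi(t)\rangle$ is a finite sum of exponentials with distinct frequencies $\xi_j\in(-\Omega,\Omega)$. Since $|\psi(t)\rangle$ is analytic, there are arbitrarily small $s$ with $|\psi(s)\rangle\neq0$. For a small enough such $s$, the assumption $\varepsilon<\sin\theta_0$ implies

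$$x_k\stackrel{\text{def}}{=}(-1)^kf(s+k\pi/\Omega)\ge0\quad(\text{for all }k\in\mathbb Z),\qquad x_0>0 .$$

Now $x_k=\sum_jc_j\zeta_j^{\,k}$, where the numbers $\zeta_j=-e^{i\pi\xi_j/\Omega}$ are distinct and different from $1$. Hence the long-run mean of $x_k$ is zero, and that of $x_k^2$ is $\sum_j|c_j|^2$. But $0\le x_k^2\le x_k\sup_lx_l$, so the second mean vanishes as well. Every $c_j$ is then zero, which contradicts $x_0>0$.

For $E\le\Omega/2$, take $\theta$ to be the zigzag with slopes $\pm2E$. Then $\hat H_S(t)=\pm E\hat\sigma_y$ and $\theta_0=\pi E/\Omega$, so

$$\varepsilon\ge\sin(\pi E/\Omega).\tag{5.4}$$

For the clock (2.1), this zigzag has period $T/d$, so it is an admissible history.

### 5.3 Attaining the bound

To attain (5.4) asymptotically, one has to overcome two obstacles. A filtered unitary is no longer unitary. Moreover, a symmetric filter that fits the clock can retain frequencies only up to $\Omega/2$, which loses a factor of two. I shall use two lopsided filters, one for each sign of the frequency, and let the ancilla distinguish them.

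I need the extremal kernel behind the approximation theorem of Favard (1937) and Akhiezer & Krein (1937); see also Vaaler (1985). It is

$$\kappa(s)=\frac{\sin s}2\int_0^\infty e^{-|s|u}\tanh\frac{\pi u}2\,du,$$

and its relevant properties are

$$|\kappa(s)|\le\min\Big(\frac12,\frac\pi{4s^2}\Big),\qquad\tilde\kappa(\xi)=\frac1{i\xi}\ \ (|\xi|\ge1),\qquad\int|\kappa|\,ds=\frac\pi2.\tag{5.5}$$

The first follows from $\tanh x\le\min(1,x)$. For the second, use $\tanh\frac{\pi u}2=\frac{4u}\pi\sum_j(u^2+j^2)^{-1}$, where $j$ runs over the positive odd integers. For $\xi\ge1$,

$$\begin{aligned}i\tilde\kappa(\xi)&=\frac12\int_0^\infty\tanh\frac{\pi u}2\Big[\frac u{u^2+(\xi-1)^2}-\frac u{u^2+(\xi+1)^2}\Big]du\\&=\sum_j\Big[\frac1{j+\xi-1}-\frac1{j+\xi+1}\Big]=\frac1\xi ,\end{aligned}$$

and $\tilde\kappa$ is odd. For the third, note that $\kappa$ has the sign of $\sin s$. Integrating it against the boundedly convergent series $\mathrm{sgn}(\sin s)=\frac4\pi\sum_jj^{-1}\sin js$ gives $\frac4\pi\sum_jj^{-2}=\frac\pi2$.

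I also need a function $\mu\ge0$ with $\int\mu\,ds=2$ and $\tilde\mu(\xi)=1/|\xi|$ for $|\xi|\ge1$. To obtain it, put $\tilde\mu(\xi)=2-|\xi|$ on $[-1,1]$ and apply Pólya's criterion: a continuous even function that is convex on $(0,\infty)$ and tends to zero is the Fourier transform of a non-negative integrable function (Feller 1971, ch. XV).

Now let $\|\hat H_S(t)\|\le E$, with no smoothness assumed of $\hat H_S$. Choose units in which $\Omega=1$, suppose $0<E\le\frac12$, and put $\delta=\frac12E^{1/3}$. In the rest of this subsection, norms include a supremum over $t$, and $C$ denotes absolute constants. With $\kappa_\delta(s)=\kappa((1-\delta)s)$ and $\mu_\delta(s)=\mu(\delta s)$, define

$$K=U-\kappa_\delta*\dot U,\qquad Y=-i\,\mu_\delta*\dot K,\qquad K_\pm=K\pm Y.$$

By (5.5), $K$ has no frequencies with $|\xi|\ge1-\delta$. For $|\xi|\ge\delta$, each Fourier component of $Y$ is $\mathrm{sgn}\,\xi$ times that of $K$. So the frequencies of $K_+$ lie in $(-\delta,1-\delta)$, and those of $K_-$ lie in $(-1+\delta,\delta)$. Hence $e^{i\nu_\pm t}K_\pm$ are polynomials of degree $d-1$ for suitable $\nu_\pm$.

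Write $K=U(1+D)$, so that

$$D(t)=-\int\kappa_\delta(s)\,U(t)^\dagger\dot U(t-s)\,ds,\qquad\|D\|\le\frac{\pi E}{2(1-\delta)}\le\frac{\pi E}2+CE^{4/3}.\tag{5.6}$$

Replacing $U(t)^\dagger$ by $U(t-s)^\dagger$ would make the integrand anti-Hermitian. The replacement changes its operator factor by at most $E\min(2,E|s|)\le E\sqrt{2E|s|}$. Since $\int|\kappa(s)|\sqrt{|s|}\,ds$ is finite,

$$\|D+D^\dagger\|\le CE^{3/2}.\tag{5.7}$$

To bound $Y$, recall Bernstein's inequality: a finite sum of exponentials with frequencies in $[-1,1]$ satisfies $\sup|\dot f|\le\sup|f|$. Applied to matrix elements, it gives $\|\ddot K\|\le\|\dot K\|$. Taylor's theorem then gives $\|\dot K\|\le\|K(\cdot+1)-K\|+\frac12\|\dot K\|$. Therefore

$$\|\dot K\|\le2(E+2\|D\|)\le CE,\qquad\|Y\|\le\frac2\delta\|\dot K\|\le CE^{2/3}.\tag{5.8}$$

Consider the completely positive map

$$\Phi_t(\hat A)\stackrel{\text{def}}{=}\tfrac12\sum_\pm K_\pm^\dagger\hat AK_\pm=(1+D)^\dagger\hat A(t)(1+D)+Y^\dagger\hat AY .$$

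Put $\beta=\|D+D^\dagger\|+\|D\|^2+\|Y\|^2$. By (5.6)–(5.8), $\beta\le CE^{4/3}$. For $\|\hat A\|\le1$,

$$\|\Phi_t(\hat 1)-\hat 1\|\le\beta,\qquad\|\Phi_t(\hat A)-\hat A(t)\|\le2\|D\|+\beta .$$

So the violation of unitarity is of higher order than the error, and it can be repaired without changing the leading constant. The trigonometric polynomial $\hat 1-\Phi_t(\hat 1)/(1+\beta)$ is positive and has degree $d-1$. Factorise it as $Q^\dagger Q$, and note that $\|Q\|^2\le2\beta$. With a three-level ancilla,

$$L=\frac{e^{i\nu_+t}K_+\otimes|+\rangle+e^{i\nu_-t}K_-\otimes|-\rangle}{\sqrt{2(1+\beta)}}+Q\otimes|0\rangle$$

is an isometric polynomial of degree $d-1$, to which $(\ast)$ applies. Moreover, $L^\dagger\hat AL=\Phi_t(\hat A)/(1+\beta)+Q^\dagger\hat AQ$ and $\|\Phi_t(\hat A)\|\le1+\beta$. Consequently,

$$\varepsilon\le2\|D\|+4\beta\le\pi E+CE^{4/3}.$$

Restoring units, with $\pi E/\Omega=ET/2d$, and recalling (5.4), one obtains the central quantitative result of this paper.

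**Result 2.** *Let $\varepsilon_*$ be the infimum of the errors achievable with the $d$-level clock and any ancilla, in the worst case over all systems and all histories with $\|\hat H_S(t)\|\le E$. There is an absolute constant $C$ such that, whenever $ET\le\pi d$,*

$$\sin\frac{ET}{2d}\ \le\ \varepsilon_*\ \le\ \frac{ET}{2d}+C\Big(\frac{ET}{d}\Big)^{4/3}.\tag{5.9}$$

*The upper bound is achieved by an exact history of the system and a three-level ancilla. The lower bound holds for every interaction, and for every finite clock whose energies differ by less than $\Omega$.*

Thus an accuracy $\varepsilon\to0$ requires $(1+o(1))\,ET/2\varepsilon$ levels of the clock (2.1), and that many suffice. The lower bound covers models with non-unitary or time-non-local relative dynamics. So, to leading order, insisting on the exact equation of motion (4.3) costs nothing.

### 5.4 Doing without the ancilla

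For a system of finite dimension $n\ge2$, the ancilla can be dispensed with. Polynomial loops are known to be dense among the smooth loops in $SU(n)$ (Pressley & Segal 1986). For loops of Hölder smoothness $\alpha>1$, Oswald & Shingel (2010) obtained the rate $M^{-\alpha+\epsilon}$ at degree $M$, for any $\epsilon>0$. Like them, I factorise into $SU(2)$ loops. Where they use splitting methods, I use a Newton–Schulz step and a Fejér–Riesz completion.

Write $\alpha=r+\gamma$, with $r\ge0$ an integer and $0<\gamma\le1$, and define

$$\|f\|_\alpha\stackrel{\text{def}}{=}\max_{j\le r}\,\sup_t\|f^{(j)}(t)\|+\sup_{t\ne s}\frac{\|f^{(r)}(t)-f^{(r)}(s)\|}{|t-s|^\gamma}.$$

Let $U$ be a $T$-periodic loop in $SU(n)$ with $T\ge1$ and $\|U\|_\alpha\le B$. Call a number *controlled* if it is bounded in terms of $n$, $\alpha$ and $B$ alone, and call a $T$-periodic function controlled if its norm $\|\cdot\|_\alpha$ is. Products of controlled functions are controlled, and so are fixed smooth functions of them. There are three cases to treat, in order of increasing generality.

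*Rotations about one axis.* Let $u(t)$ be a controlled scalar function with $|u|=1$. By Jackson's theorem (DeVore & Lorentz 1993, ch. 7), for each $M'\ge1$ there is a trigonometric polynomial $p$ of degree $M'$ with

$$|p-u|\le\epsilon\stackrel{\text{def}}{=}C_\alpha\|u\|_\alpha(T/M')^\alpha .$$

Suppose $\epsilon\le\frac12$, so that $\big|1-|p|^2\big|\le\frac52\epsilon$. Put $a=\frac12p\,(3-|p|^2)$. Then $|a-u|\le3\epsilon$, and

$$1-|a|^2=\tfrac14(1-|p|^2)^2(4-|p|^2)\in\big[0,\tfrac{25}4\epsilon^2\big].$$

By the Fejér–Riesz theorem and a shift of frequencies, this equals $|b|^2$ for a trigonometric polynomial $b$ of degree $3M'$. Therefore

$$\begin{pmatrix}a&-\bar b\\b&\bar a\end{pmatrix}\in SU(2)\quad\text{is within }4\epsilon\text{ of}\quad\begin{pmatrix}u&0\\0&\bar u\end{pmatrix}.\tag{5.10}$$

If $\epsilon>\frac12$, the identity matrix is already within $4\epsilon$.

*Loops near the identity.* The traceless Hermitian matrices have a basis $\tau_1,\dots,\tau_{n^2-1}$ in which each element has eigenvalues $1,-1,0,\dots,0$. By the inverse function theorem, there is a $\rho\in(0,1/n)$, depending only on $n$, such that

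$$g=\prod_je^{i\theta_j(g)\tau_j},$$

with the $\theta_j$ smooth on a neighbourhood of $\{g\in SU(n):\|g-1\|\le\rho\}$. So a controlled loop that stays within $\rho$ of the identity is a product of $n^2-1$ controlled rotations. In a fixed basis, each is of the kind treated in (5.10), together with an identity block.

*General loops.* It remains to write $U$ as a product of controlled loops near the identity, with a controlled number of factors. Fix a finite set $\Gamma\subset SU(n)$ that comes within $\rho/10$ of every element. For each $g\in\Gamma$, fix a smooth path $c_g(s)$, $0\le s\le1$, from $1$ to $g$.

Suppose $g,g'\in\Gamma$ and $\|g-g'\|\le3\rho/10$. The short geodesic from $g$ to $g'$ stays within $3\rho/10$ of $g$. Since $SU(n)$ is simply connected, one can fix a smooth map $F_{gg'}:[0,1]^2\to SU(n)$ such that:

- $F_{gg'}(0,v)=1$, and $F_{gg'}(1,v)$ lies on that geodesic;
- $F_{gg'}(s,v)$ equals $c_g(s)$ for $v$ near $0$, and $c_{g'}(s)$ for $v$ near $1$.

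These finitely many choices depend only on $n$.

There is an $\ell_0\le1$, depending only on $n$, $\alpha$ and $B$, such that $U$ moves by at most $\rho/10$ in a time $\ell_0$. Divide the period into equal intervals of length $\ell\in[\ell_0/2,\ell_0]$. Choose $g_k\in\Gamma$ within $\rho/10$ of $U(k\ell)$, periodically in $k$, and set

$$G_s(t)=F_{g_kg_{k+1}}(s,\,t/\ell-k)\qquad\big(k\ell\le t\le(k+1)\ell\big).$$

This is smooth and $T$-periodic in $t$. Its derivatives of each fixed order in $s$ and $t$ have controlled bounds. Also $G_0=1$ and $\|G_1-U\|\le\rho/2$. So, for a controlled integer $J$, every bracket in

$$U=(UG_1^{-1})\,(G_1G_{(J-1)/J}^{-1})\cdots(G_{1/J}G_0^{-1})$$

is a controlled loop within $\rho$ of the identity.

Thus $U$ is a product of $J'=(J+1)(n^2-1)$ controlled rotations. Approximate each by (5.10), with $M'=\lfloor M/(3J')\rfloor$. The degrees add, and because the factors are unitary, the errors at most add. This proves the following for $M\ge3J'$. For smaller $M$ it holds trivially after enlarging the constant, since $T\ge1$.

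**Result 3.** *Let $\alpha>0$, and let $U$ be a $T$-periodic loop in $SU(n)$ with $T\ge1$ and $\|U\|_\alpha\le B$. For every integer $M\ge1$ there is an $SU(n)$-valued trigonometric polynomial $U_M$ of degree $M$ such that*

$$\sup_t\|U(t)-U_M(t)\|\le C(n,\alpha,B)\,(T/M)^\alpha .\tag{5.11}$$

By Result 1, $U_M$ is an exact history for a clock with $2M+1$ levels.[5] So the descriptors themselves are reproduced in operator norm to order $(T/d)^\alpha$, with no ancilla. The exponent is optimal. For $\Omega\ge1$, the qubit history with $\theta(t)=\Omega^{-\alpha}\cos\Omega t$ has $\|U\|_\alpha$ bounded independently of $\Omega$, and (5.3) gives $\varepsilon\ge\sin\Omega^{-\alpha}$.

[5] A history normalised to lie in $SU(n)$ may be periodic only up to a factor $e^{-2\pi il/n}$, with $0\le l<n$. It is then $e^{i\omega t(P-l/n)}$ times a periodic loop, where $P$ is a projector of rank $l$. This extra factor costs one more clock level.

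## 6 Open problems for finite clocks

The constant in Result 2 is sharp and independent of the system's size, but attaining it uses an ancilla. Result 3 uses none, but its constant depends on $n$. I do not know whether one construction can have both virtues.

The lower bound of §5.2 constrains the spread of a clock's energies. For the clock (2.1) that fixes the number of levels, but an unevenly spaced clock might reach the same accuracy with fewer. So the least information that an arbitrary clock must be able to store remains to be determined.

Finally, the interactions used here are tailored to the history. Result 1 says which histories a finite clock can support exactly, but not whether a prescribed interaction, such as gravity, will produce one of them. That question bears on Kuypers' conjecture that a space-time manifold can be assembled from a patchwork of clocks. The present results show that a single clock in the patchwork can be finite and still carry an exact calculus. How such calculi fit together when the clocks move relative to one another is left open.
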